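# Foster's Theorem for Hypergraphs and Rank-Free Compression of Their Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

Foster's theorem states that the weighted effective resistances of the edges of a connected $n$-vertex graph sum to $n-1$. Its known hypergraph analogue charges each hyperedge for a single pair of vertices. That controls the number of hyperedges in a sparsifier, but not the number of vertices inside them.

Our main result is a Foster theorem that accounts for every vertex of every hyperedge. If each hyperedge is charged its weight times the length of its minimum spanning tree in the nonlinear effective resistance, then the total charge is $\Theta(n)$. There is no dependence on the rank $r$, no logarithmic factor, and the result holds for every $p$-energy.

We derive two ways to compress a hypergraph below the $\Omega(nr)$ barrier of Kapralov, Krauthgamer, Tardos and Yoshida. The first is a deterministic sparse certificate of total size $O(kn)$, valid for all queries with an additive guarantee. The second is a random signed hypergraph of total size $O(n/\epsilon^2)$ that $(1\pm\epsilon)$-approximates the energy of each fixed map into any metric space.

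Finally, for $r\ge\epsilon^{-2}$ we determine the size of sketches with failure probability $\delta$ per query. Up to logarithmic factors it is $n\epsilon^{-2}\min\{r,\log(1/\delta)\}$, and $n$ times larger for directed hypergraphs.

## 1 Introduction

A compressed graph is useful because it is small to store and fast to query. For graphs, both costs are governed by the number of edges. For a hypergraph $G=(V,E,w)$ they are governed by the *total size* $\sum_e|e|$, which can exceed the number of hyperedges by the rank $r=\max_e|e|$. This paper asks which vertices of a hyperedge actually matter.

**Graphs.** Foster [Fos49] proved that every connected weighted graph on $n$ vertices satisfies
$$\sum_{uv\in E}w_{uv}R(u,v)=n-1,$$
where $R$ is the effective resistance. The identity says that only about $n$ edges can be important, and it underlies the sampling algorithm of Spielman and Srivastava [SS11].

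**Hypergraphs.** Following Soma and Yoshida [SY19], the *energy* of $x\in\mathbb R^V$ is
$$Q(x)=\sum_{e\in E}w_e\max_{u,v\in e}(x_u-x_v)^2 .$$
On indicator vectors this is the cut function. An $\epsilon$-spectral sparsifier is a reweighted subhypergraph that preserves $Q(x)$ within $1\pm\epsilon$ for all $x$.

Kapralov, Krauthgamer, Tardos and Yoshida [KKTY21a] constructed sparsifiers with $nr(\epsilon^{-1}\log n)^{O(1)}$ hyperedges. Later work [KKTY21b, Lee23, JLS23] led to $O(n\log n/\epsilon^2)$ hyperedges [LZ26].

The rank has thus disappeared from the number of hyperedges, but it remains in the total size. Kapralov et al. asked whether a data structure of size $o(nr)$ can approximate all energies. They proved that $\Omega(nr)$ bits are needed, already for cuts, when $r=n^{O(1/\log\log n)}$. We show that a hypergraph nevertheless has only $O(n)$ important vertex–hyperedge incidences, in the same sense in which a graph has only $O(n)$ important edges.

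### 1.1 Results

For a pseudometric $d$ on $V$ and $p\ge1$, let
$$Q_p(d)=\sum_{e\in E}w_e\operatorname{diam}_d(e)^p .$$
We identify a vector $x$ with the pseudometric $|x_u-x_v|$, and we omit the subscript when $p=2$. Pseudometric queries include cuts, multiway partitions and vector-valued energies.

**Foster's theorem for hypergraphs.** The *resistance* between vertices of a connected hypergraph is
$$R_p(u,v)=\max_{x:\,Q_p(x)>0}\frac{|x_u-x_v|^p}{Q_p(x)} .$$
For graphs and $p=2$ this is the usual effective resistance. Let $\mathrm{MST}_p(Y)$ be the minimum length of a spanning tree on $Y\subseteq V$ with edge lengths $R_p$.

We bound a quantity that is at least as large. Call a set *$t$-separated* if $R_p(u,v)>t$ for all its distinct elements $u,v$. Let $P_Y(t)$ be the largest size of a $t$-separated subset of $Y$. The *spread* of a nonempty set $Y$ is
$$\Lambda_p(Y)=\int_0^\infty\big(P_Y(t)-1\big)\,dt ,$$
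and $\Lambda_p(\emptyset)=0$. For a pair, both $\mathrm{MST}_p$ and $\Lambda_p$ equal its resistance.

**Theorem 1.1.** *Let $p\ge1$ and $C_p=(256p^2)^p$. Every connected weighted hypergraph on $n\ge2$ vertices satisfies*
$$\frac n2\ \le\ \sum_{e\in E}w_e\,\mathrm{MST}_p(e)\ \le\ \sum_{e\in E}w_e\,\Lambda_p(e)\ \le\ C_p\,n .$$

For $p=2$, earlier work bounds the sum in which a hyperedge is charged only its largest resistance (see Section 1.2). The spread can exceed that charge by a factor of $r-1$, as it does when $G$ is a single hyperedge.

**Sparse certificates.** Theorem 1.1 lets us delete most incidences while retaining a guarantee for all queries at once.

**Theorem 1.2.** *For every weighted hypergraph, $p\ge1$ and $k>0$, there are subsets $e'\subseteq e$ of total size at most $2C_pkn$, not counting singletons, such that for every pseudometric $d$ and every $e\in E$,*
$$w_e\big(\operatorname{diam}_d(e)-\operatorname{diam}_d(e')\big)^p\le 2^p\,Q_p(d)/k .$$

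In an unweighted hypergraph, every cut of value below $k/2^p$ is therefore preserved exactly. The theorem extends this familiar property of connectivity certificates to real-valued queries. The size is optimal up to the constant: in a regular graph of degree below $k/2^p$, no edge can be trimmed.

**Rank-free estimation.** A *signed hypergraph* may have negative weights. Its energy is given by the same formula.

**Theorem 1.3.** *Given a weighted hypergraph $G$ and $K\ge1$, one can sample in polynomial time a signed hypergraph $\widetilde G$ of expected total size $O(Kn)$, whose hyperedges are subsets of those of $G$, such that for every pseudometric $d$,*
$$\mathbb E\,\widetilde Q(d)=Q(d),\qquad \operatorname{Var}\widetilde Q(d)\le 64\,Q(d)^2/K .$$

The size does not depend on the rank, the weights or the number of hyperedges. Since $d^{p/2}$ is a pseudometric for $p\le2$, the theorem covers those exponents too. Negative weights cannot be avoided (Proposition 5.3).

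A *word* below has $O(\log(nW/\epsilon))$ bits, where the input has $2^{O(n)}$ hyperedges with integer weights at most $W$.

**Corollary 1.4.** *For $0<\epsilon,\delta\le1/3$, every hypergraph has a sketch of $O(n\epsilon^{-2}\log(1/\delta))$ words that $(1\pm\epsilon)$-approximates each fixed $Q(d)$ with probability at least $1-\delta$. There is also a polynomial-size data structure that gives this guarantee for each adaptively chosen $x\in\mathbb R^V$, in expected time $O(n\epsilon^{-2}\log(1/\delta))$.*

**Directed hypergraphs.** A hyperarc has disjoint tail $t(e)$ and head $h(e)$. Its contribution to $Q(x)$ is $w_e\max_{u\in t(e),v\in h(e)}(x_u-x_v)_+^2$.

**Theorem 1.5.** *Theorem 1.3 and Corollary 1.4 hold for directed hypergraphs and queries $x\in\mathbb R^V$, with $n^2$ in place of $n$ in the size and time bounds.*

**Lower bounds.** These sketches are optimal up to the word length.

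**Theorem 1.6.** *Let $\epsilon\le1/180$, $\delta\le1/3$ and $\epsilon^{-2}\le r\le n/2$. Suppose a randomized sketch of hypergraphs of rank at most $r$ $(1\pm\epsilon)$-approximates each fixed cut with probability at least $1-\delta$. Then it needs*
$$\Omega\big(n\epsilon^{-2}\min\{r,\log(1/\delta)\}\big)$$
*bits. For directed hypergraphs, the bound holds with $n^2$ in place of $n$.*

When $\log(1/\delta)\ge r$, storing a sparsifier matches the lower bound up to logarithmic factors. Table 1 summarizes the bounds.

| guarantee | undirected | directed | reference |
|---|---|---|---|
| all vectors (words) | $O(nr\log n/\epsilon^2)$ | $O(n^2r\log n/\epsilon^2)$ | [LZ26] |
| each query (words) | $O(n\log(1/\delta)/\epsilon^2)$ | $O(n^2\log(1/\delta)/\epsilon^2)$ | Corollary 1.4, Theorem 1.5 |
| each cut (bits) | $\Omega(n\min\{r,\log\frac1\delta\}/\epsilon^2)$ | $\Omega(n^2\min\{r,\log\frac1\delta\}/\epsilon^2)$ | Theorem 1.6 |

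*Table 1: The size of representations of hypergraph energy.*

### 1.2 Related Work

Hypergraph resistance was studied by Fujii, Soma and Yoshida [FSY21]. Kalman and Krauthgamer [KK21] extended Foster's theorem to $\ell_p$ flows in ordinary graphs.

The closest result to Theorem 1.1 is due to Lee [Lee23]; see also [JLS23]. He spreads the weight of each hyperedge over its pairs and applies Foster's identity to the resulting graph. This yields $\sum_ew_e\max_{u,v\in e}R(u,v)\le n-1$.

Our proof is combinatorial instead. Passing to a minimal dense piece goes back to Mader [Mad72], and adding a sublinear correction to make that piece expand is an idea of Komlós and Szemerédi [KS96]. Alev, Anari, Lau and Oveis Gharan [AALO18] showed for graphs that mild expansion forces small resistance. Claim 4.2 is a hypergraph form of their observation.

Chekuri and Xu [CX18] trimmed hyperedges to obtain connectivity certificates of total size $O(kn)$. Sketches with a per-query guarantee were introduced for graph cuts and Laplacians in [ACKQWZ16]. Our estimator follows the randomized multilevel Monte Carlo scheme of [Gil08, RG15].

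Liberty, Mitzenmacher, Thaler and Ullman [LMTU16] proved lower bounds for itemset frequency sketches. These give $\Omega(n^2/\epsilon^2)$ bits for sketching all values of a coverage function [CGKPTT26]. Theorem 1.6 borrows selector vertices from these works, and Hadamard queries from Dwork and Yekhanin [DY08].

### 1.3 Discussion

Our results do not reduce the number of hyperedges in a sparsifier. In particular, we do not settle the question in [LZ26] of whether $O(n/\epsilon^2)$ hyperedges suffice. The multiplicative guarantee of Theorem 1.3 holds per query, as the lower bound of [KKTY21a] requires, and our sketch bounds still differ by the word length.

We have not optimized $C_p$, but the exact value $n-1$ fails for hypergraphs. Take a star with three leaves and add the hyperedge formed by the leaves, all with unit weights. The center–leaf resistances are $3/5$ and the leaf–leaf resistances are $2/3$, so $\sum_ew_e\mathrm{MST}(e)=47/15>3$.

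## 2 Preliminaries

Input hypergraphs have positive weights and hyperedges of size at least two, and parallel hyperedges are allowed. A singleton has no energy, so we write $\|Y\|=|Y|$ if $|Y|\ge2$ and $\|Y\|=0$ otherwise. For nonempty $Y$ we have $\|Y\|\le2(|Y|-1)$.

Theorems 1.2 and 1.3 can be proved one component at a time, so we assume in Sections 4 and 5 that $G$ is connected. Then $0<R_p(u,v)<\infty$ for $u\ne v$, and the maximum defining it is attained.

The vector $x_z=d(u,z)$ satisfies $Q_p(x)\le Q_p(d)$ by the triangle inequality. Hence every pseudometric obeys
$$d(u,v)^p\le R_p(u,v)\,Q_p(d). \tag{1}$$

For $p=2$, the value $1/R(u,v)=\min\{Q(x):x_u-x_v=1\}$ is the optimum of a convex quadratic program, with one extra variable per hyperedge. For rational weights it can be computed in polynomial time [KTK79].

Let $\rho(Y)=\max_{u,v\in Y}R_p(u,v)$, with $\rho(\emptyset)=0$.

**Lemma 2.1.** *Let $Y\subseteq V$ be nonempty.*

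1. *$\rho(Y)\le\Lambda_p(Y)$ and $\mathrm{MST}_p(Y)\le\Lambda_p(Y)$.*
2. *Every $t$-separated $N\subseteq Y$ satisfies $|N|-1\le\Lambda_p(Y)/t$.*
3. *If $Y$ is partitioned into nonempty sets $Y_1,Y_2$, then $\Lambda_p(Y)\le\Lambda_p(Y_1)+\Lambda_p(Y_2)+\rho(Y)$.*

*Proof.* We have $P_Y(t)\ge2$ exactly when $t<\rho(Y)$, which gives the first inequality. Let $\kappa(t)$ count the components of the graph on $Y$ whose edges are the pairs with $R_p\le t$. Kruskal's algorithm gives $\mathrm{MST}_p(Y)=\int_0^\infty(\kappa(t)-1)\,dt$. One vertex from each component forms a $t$-separated set, so $\kappa(t)\le P_Y(t)$.

Part 2 holds because $P_Y\ge|N|$ on $[0,t]$. For part 3, integrate $P_Y-1\le(P_{Y_1}-1)+(P_{Y_2}-1)+1$ over $[0,\rho(Y))$. ∎

## 3 Technical Overview

### 3.1 Foster's Theorem

For graphs, Foster's identity is a trace computation. Hypergraph energy is not a quadratic form, so we argue through a minimal vertex set $X$ that carries too much spread.

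Splitting a hyperedge loses at most its resistance diameter in spread. We therefore give each hyperedge a cost equal to its weight times that diameter. Minimality then makes every cut of $X$ expensive, while every proper subset contains little cost. These two properties bound the oscillation of any vector on $X$.

Measuring expansion in costs handles all resistance scales together, and this is why no logarithm appears. Applying the bound to the pair of largest resistance in $X$ shows that this resistance is at most half of itself.

### 3.2 Estimation

We replace a hyperedge by an increasing chain of nets in the resistance, and write its energy as a telescoping sum along the chain. A fine net is large, but by (1) it changes the diameter little, so we sample its term rarely. Theorem 1.1 bounds the expected size.

Using (1) separately at each level would lose the number of levels in the variance. We avoid this by showing that different levels draw on disjoint parts of the query's energy.

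## 4 Foster's Theorem for Hypergraphs

This section proves Theorems 1.1 and 1.2. Fix $p\ge1$, and put $C=C_p$ and $\alpha=1-\frac1{2p}$. Resistances always refer to the whole hypergraph $G$.

### 4.1 The Upper Bound

For $X\subseteq V$ define $\Psi(X)=\sum_ew_e\Lambda_p(e\cap X)$. We prove the stronger statement
$$\Psi(X)\le C\big(|X|-|X|^\alpha\big)\qquad\text{for all }X\subseteq V. \tag{2}$$

Suppose (2) fails, and let $X$ be an inclusion-minimal counterexample. Then $N=|X|\ge2$. Give each hyperedge the cost
$$c_e=w_e\,\rho(e\cap X).$$
For $S\subseteq X$, let $c(S)$ be the total cost of the hyperedges meeting both $S$ and $X\setminus S$. We use two claims.

**Claim 4.1.** *Every nonempty $S\subseteq X$ with $|S|\le N/2$ satisfies $c(S)\ge\frac{C}{2p}|S|^\alpha$. Every $Y\subsetneq X$ satisfies $\sum_{e:\,e\cap X\subseteq Y}c_e\le C|Y|$.*

**Claim 4.2.** *For $x\in\mathbb R^V$, let $\mathcal E(x)=\sum_ec_e\operatorname{diam}_x(e\cap X)^p$. Then*
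$$\operatorname{diam}_x(X)\le128p^2\,\big(\mathcal E(x)/C\big)^{1/p}.$$

Assume the claims for now. Choose $u,v\in X$ with $R_p(u,v)=\rho(X)$, and choose $x$ with $Q_p(x)=1$ and $|x_u-x_v|^p=\rho(X)$. Since $c_e\le w_e\rho(X)$, we have $\mathcal E(x)\le\rho(X)$. Claim 4.2 gives
$$\rho(X)\le\operatorname{diam}_x(X)^p\le\frac{(128p^2)^p}{C}\,\rho(X)=2^{-p}\rho(X).$$
This contradicts $0<\rho(X)<\infty$. Thus (2) holds, and $X=V$ gives the last inequality of Theorem 1.1.

### 4.2 Proofs of Claims 4.1 and 4.2

*Proof of Claim 4.1.* Apply Lemma 2.1(3) to each $e\cap X$ that meets both sides of the cut. This gives
$$\Psi(X)\le\Psi(S)+\Psi(X\setminus S)+c(S).$$
Put $a=|S|$ and $b=N-a\ge a$. Inequality (2) holds for both sides and fails for $X$, so
$$c(S)\ge C\big(a^\alpha+b^\alpha-(a+b)^\alpha\big).$$
By concavity, $(a+b)^\alpha-b^\alpha\le\alpha ab^{\alpha-1}\le\alpha a^\alpha$. Hence $c(S)\ge C(1-\alpha)a^\alpha$, which is the first assertion.

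If $e\cap X\subseteq Y$, then $c_e\le w_e\Lambda_p(e\cap Y)$ by Lemma 2.1(1). These costs therefore sum to at most $\Psi(Y)\le C|Y|$. ∎

*Proof of Claim 4.2.* Number the vertices of $X$ so that $x_1\ge\dots\ge x_N$. Put $h=\lfloor N/2\rfloor+1$ and $\mathcal E=\mathcal E(x)$. For a power of two $s<h$, set $s'=\min\{2s,h\}$ and $\Delta=x_s-x_{s'}$. We show that
$$\mathcal E\ge\frac{C\,s^{1/2}\Delta^p}{(16p)^p}. \tag{3}$$

We may assume $\Delta>0$. For $\theta$ in the interval $I=(x_s-\Delta/2,\,x_s)$, the set $S_\theta=\{v\in X:x_v>\theta\}$ has at least $s$ and at most $s'-1\le N/2$ elements.

Let $\ell_e$ be the measure of the set of $\theta\in I$ for which $e$ meets both $S_\theta$ and $X\setminus S_\theta$. Then $\ell_e\le\operatorname{diam}_x(e\cap X)$. Integrating Claim 4.1 over $I$ gives
$$\sum_ec_e\ell_e\ge\frac{Cs^\alpha\Delta}{4p}.$$

Let $Y=\{v\in X:x_v>x_{s'}\}$, a proper subset of $X$ with $|Y|<2s$. Call a hyperedge with $\ell_e>0$ *short* if $e\cap X\subseteq Y$, and *long* otherwise. One of the two classes contributes at least $Cs^\alpha\Delta/(8p)$ to the sum.

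Suppose first that the long hyperedges do. Each of them contains a vertex of $X$ with value above $x_s-\Delta/2$ and one with value at most $x_{s'}$. Its diameter on $X$ is thus at least $\Delta/2$, and
$$\mathcal E\ge(\Delta/2)^{p-1}\sum_{e\text{ long}}c_e\ell_e\ge\frac{Cs^\alpha\Delta^p}{8p\cdot2^{p-1}}.$$
This implies (3), because $\alpha\ge1/2$.

Suppose next that the short hyperedges do. Their total cost is at most $2Cs$ by Claim 4.1. Hölder's inequality gives
$$\mathcal E\ge\sum_{e\text{ short}}c_e\ell_e^p\ge\frac{\big(Cs^\alpha\Delta/(8p)\big)^p}{(2Cs)^{p-1}}=\frac{C\,s^{p\alpha-p+1}\Delta^p}{(8p)^p\,2^{p-1}}.$$
This also implies (3), because $p\alpha-p+1=1/2$.

Now solve (3) for $\Delta$ and sum over $s=1,2,4,\dots$ below $h$. The differences telescope, so
$$x_1-x_h\le16p\,(\mathcal E/C)^{1/p}\sum_{j\ge0}2^{-j/(2p)}\le64p^2(\mathcal E/C)^{1/p}.$$
Here we used $1-2^{-y}\ge y/2$ for $0\le y\le1$. The same argument for $-x$ gives the same bound on $x_{N+1-h}-x_N$. Since $N+1-h\le h$, the two intervals cover $[x_N,x_1]$. ∎

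### 4.3 Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* The last inequality was proved above, and the middle one follows from Lemma 2.1(1).

For the first, let $\deg(u)=\sum_{e\ni u}w_e$. The indicator vector of $u$ shows that $R_p(u,v)\ge1/\deg(u)$ for $v\ne u$. Every vertex of $e$ is an endpoint of an edge of its spanning tree, so $\mathrm{MST}_p(e)\ge\frac12\sum_{u\in e}1/\deg(u)$. Multiplying by $w_e$ and summing gives $n/2$. ∎

*Proof of Theorem 1.2.* Let $t_e=1/(kw_e)$, and let $e'$ be a maximal $t_e$-separated subset of $e$. By Lemma 2.1(2) and Theorem 1.1,
$$\sum_e\|e'\|\le2k\sum_ew_e\Lambda_p(e)\le2C_pkn .$$
By maximality, each $u\in e$ has resistance at most $t_e$ to some vertex of $e'$. By (1), its $d$-distance to that vertex is at most $(t_eQ_p(d))^{1/p}$. The two diameters therefore differ by at most $2(t_eQ_p(d))^{1/p}$. ∎

## 5 Rank-Free Estimation of the Energy

In this section $p=2$. We prove Theorem 1.3 and Corollary 1.4.

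### 5.1 Construction

For each hyperedge $e$, choose nested sets $N_k=N_k(e)$, $k\in\mathbb Z$, such that $N_k$ is a maximal $4^{-k}$-separated subset of $e$. Start with a single vertex for all sufficiently small $k$, and extend greedily. For large $k$ we have $N_k=e$.

Let $k_0=k_0(e)$ be the least integer with $Kw_e4^{-k_0}<1$. The contribution of $e$ to $\widetilde G$ is as follows.

1. Include $N_{k_0}$ with weight $w_e$.
2. For each $k\ge k_0$ with $N_{k+1}\ne N_k$, independently with probability $\pi_{e,k}=Kw_e4^{-k}$, include $N_{k+1}$ with weight $4^k/K$ and $N_k$ with weight $-4^k/K$.

Singletons are discarded. Step 2 involves at most $|e|-1$ values of $k$, so the construction takes polynomial time.

**Lemma 5.1.** *The expected total size of $\widetilde G$ is at most $22C_2Kn$.*

*Proof.* We have $P_e(t)\ge|N_k|$ on $[4^{-k-1},4^{-k}]$. Hence $\sum_k4^{-k}(|N_k|-1)\le\frac43\Lambda(e)$.

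Minimality of $k_0$ gives $1\le4Kw_e4^{-k_0}$. The expected size contributed by $e$ is thus at most
$$\|N_{k_0}\|+\sum_{k\ge k_0}2\pi_{e,k}\|N_{k+1}\|\le8Kw_e\sum_{k\ge k_0}4^{-k}\|N_k\|\le22Kw_e\Lambda(e).$$
Sum over $e$ and apply Theorem 1.1. ∎

### 5.2 Correctness

Fix a pseudometric $d$. Write $D_e=\operatorname{diam}_d(e)$ and $D_{e,k}=\operatorname{diam}_d(N_k(e))$. The following claim controls all levels together.

**Claim 5.2.** *Every hyperedge satisfies $\sum_k4^k(D_e-D_{e,k})^2\le16\,Q(d)$.*

*Proof of Theorem 1.3.* The size bound is Lemma 5.1. Since $4^k/K=w_e/\pi_{e,k}$, the expected energy contributed by $e$ is
$$w_eD_{e,k_0}^2+\sum_{k\ge k_0}w_e\big(D_{e,k+1}^2-D_{e,k}^2\big)=w_eD_e^2 .$$
So the estimator is unbiased.

Next, $0\le D_{e,k+1}^2-D_{e,k}^2\le2D_e(D_e-D_{e,k})$. Independence and Claim 5.2 give
$$\operatorname{Var}\widetilde Q(d)\le\sum_e\sum_{k\ge k_0}\frac{w_e^2\big(D_{e,k+1}^2-D_{e,k}^2\big)^2}{\pi_{e,k}}\le\frac4K\sum_ew_eD_e^2\sum_k4^k(D_e-D_{e,k})^2\le\frac{64\,Q(d)^2}K. \tag{4}$$
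∎

### 5.3 Proof of Claim 5.2

Fix $u\in e$. Put $x_z=d(u,z)$ and $h_k=\min_{z\in N_k}x_z$. The sequence $h_k$ is bounded, nonincreasing and eventually zero.

Let $y^{(k)}$ be $x$ with every coordinate clipped to the interval $[h_{k+1},h_k]$. Some $z\in N_k$ has $R(u,z)\le4^{-k}$. Since $x_z\ge h_k$ and $x_u=0$, we have $y^{(k)}_z-y^{(k)}_u=h_k-h_{k+1}$. By (1),
$$4^k(h_k-h_{k+1})^2\le Q(y^{(k)}).$$

The clipping intervals have disjoint interiors. Every hyperedge $f$ therefore satisfies $\sum_k\operatorname{diam}_{y^{(k)}}(f)\le\operatorname{diam}_x(f)$, and the same inequality holds for the squares. It follows that
$$\sum_k4^k(h_k-h_{k+1})^2\le\sum_kQ(y^{(k)})\le Q(x)\le Q(d).$$

The sequence $a_k=2^kh_k$ is square-summable, and $a_k=2^k(h_k-h_{k+1})+a_{k+1}/2$. Thus $\|a\|_2\le\sqrt{Q(d)}+\|a\|_2/2$, which gives $\|a\|_2\le2\sqrt{Q(d)}$.

Finally, take $u,u'\in e$ with $d(u,u')=D_e$, and let $h_k,h'_k$ be their two sequences. The triangle inequality gives $D_e-D_{e,k}\le h_k+h'_k$. So the sequence $2^k(D_e-D_{e,k})$ has $\ell_2$ norm at most $4\sqrt{Q(d)}$. ∎

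### 5.4 Proof of Corollary 1.4

Take $K=\lceil1280/\epsilon^2\rceil$. By Chebyshev's inequality, one copy of $\widetilde G$ errs by more than $\epsilon Q(d)$ with probability at most $1/20$. Replace a copy by the empty hypergraph if its size exceeds 20 times the bound of Lemma 5.1. This happens with probability at most $1/20$.

Store $O(\log(1/\delta))$ independent copies and return the median answer. Each weight is either an input weight or is specified by a sign and an exponent $k$. The exponents that occur satisfy $|k|=O(n+\log W)$, because the resistances lie between $1/\sum_ew_e$ and $n$. So each weight takes $O(1)$ words.

For adaptive queries, store all the nets and draw fresh copies for each query. Let $\Sigma$ be the sum of the probabilities $\pi_{e,k}$ in Step 2. If $\Sigma>0$, replace that step by $T=\lceil\Sigma\rceil$ independent draws from the distribution $\pi_{e,k}/\Sigma$, and scale the drawn weights by $\Sigma/T$.

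The mean is unchanged, the bound (4) still holds, and the expected size grows by at most $2n$. With an alias table [Wal77], each draw takes constant time on a real RAM. Evaluating a copy on a vector takes time linear in its size. ∎

### 5.5 Negative Weights Are Necessary

**Proposition 5.3.** *For $q\ge2$ there are a hypergraph on $2q$ vertices and $3q+1$ cuts with the following property. Every nonnegatively weighted hypergraph on these vertices that preserves those cuts within $1\pm1/5$ has total size at least $q^2/6$.*

*Proof.* Take disjoint sets $A,B$ of size $q$, and unit-weight hyperedges $\{u\}\cup B$ for $u\in A$. The cut $\{u\}$ has value 1. For $v\in B$, the cuts $A$, $\{v\}$ and $A\cup\{v\}$ all have value $q$.

In any hypergraph, a hyperedge cut by exactly one of $A$ and $\{v\}$ is also cut by $A\cup\{v\}$. In the approximating hypergraph, those cut by both therefore have total weight at least $\frac12(\frac45q+\frac45q-\frac65q)=q/5$. Each is cut by some $\{u\}$ with $u\in A$, and so has weight at most $6/5$. Hence every $v\in B$ lies in at least $q/6$ hyperedges. ∎

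By a union bound, Theorem 1.3 would be false with nonnegative weights if strengthened to failure probability $n^{-2}$ per cut and near-linear size. Averaging $K$-parameter copies gives the same conclusion for the theorem as stated. Indeed, on this example a variance bound with $K=\Theta(1)$ keeps the argument above valid for most vertices, as we now verify.

Suppose a random nonnegative hypergraph satisfied the mean and variance bounds of Theorem 1.3, with $K$ a large constant. Call $u\in A$ bad if its cut exceeds $6/5$. By Cauchy–Schwarz and Chebyshev, the expected total cut value of the bad singletons is $O(q/K)$. The three cuts associated with a given $v$ are accurate with probability $1-O(1/K)$. So with constant probability, after discarding the hyperedges that meet bad vertices, weight $\Omega(q)$ is still cut by both $A$ and $\{v\}$. These hyperedges have weight at most $6/5$ each, and the expected total size is $\Omega(q^2)$.

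## 6 Lower Bounds

We prove Theorem 1.6 by hiding random signs in a hypergraph and recovering a vector that correlates with them.

### 6.1 Construction

Let $b$ be the largest power of two with $b\le(180\epsilon)^{-2}$, and let $H$ be a $b\times b$ Hadamard matrix. Put
$$q=\lfloor r/4\rfloor,\qquad k=\min\{q,\lceil\log_2(1/\delta)\rceil\}.$$

A *block* consists of a root $z$, a set $A$ of $k$ selector vertices, a set $Y$ of $q$ data vertices, and $b$ reference vertices indexed by the rows of $H$. It has at most $r$ vertices.

Choose independent uniform signs $\xi_{uvj}$ for $u\in A$, $v\in Y$ and $j\in[b]$. For each $(u,j)$, create the unit-weight hyperedge
$$e_{uj}=\{z,u\}\cup\{v\in Y:\xi_{uvj}=-1\}\cup\{h:H_{hj}=-1\}.$$
The input is a disjoint union of $B=\lfloor n/r\rfloor$ independent blocks. Every query will lie in one block and avoid its root, so it cuts exactly the hyperedges that it meets.

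### 6.2 Decoding

Suppose the sketch has $s$ bits. The median of a constant number of independent copies has failure probability at most $\delta/800\le2^{-k}/400$ and uses $s'=O(s)$ bits. We work with this amplified sketch.

Fix a block, a data vertex $v$ and a reference vertex $h$. Define $a_u=\sum_j\xi_{uvj}H_{hj}$ for $u\in A$.

**Claim 6.1.** *From the sketch one can compute $T_{vh}\subseteq A$ such that $\mathbb E\sum_{u\in T_{vh}}a_u\ge0.08\,k\sqrt b$.*

*Proof.* For $T\subseteq A$ and $J\subseteq\{v,h\}$, let $U_T(J)$ count the hyperedges of the block that avoid $(A\setminus T)\cup J$. This is $kb$ minus a cut value, so a successful query estimates it within $\epsilon kb$.

Writing each sign $\sigma$ as $2\cdot\mathbf 1[\sigma=1]-1$ gives
$$\sum_{u\in T}a_u=4U_T(\{v,h\})-2U_T(\{v\})-2U_T(\{h\})+U_T(\emptyset).$$
All $4\cdot2^k$ queries succeed with probability at least $99/100$. In that case every subset sum is estimated within $9\epsilon kb\le k\sqrt b/20$. Let $T_{vh}$ maximize the estimate.

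If all queries succeed, the true sum over $T_{vh}$ is at least $\sum_u(a_u)_+-k\sqrt b/10$. In every case it is at least $\sum_u(a_u)_+-\sum_u|a_u|$.

We have $\mathbb Ea_u^2=b$ and $\mathbb Ea_u^4\le3b^2$. Hölder's inequality and symmetry give $\mathbb E(a_u)_+\ge\sqrt{b/12}>0.28\sqrt b$. By Cauchy–Schwarz, the expectation of $\sum_u|a_u|$ on the failure event is at most $k\sqrt b/10$. Subtracting the two losses proves the claim. ∎

*Proof of Theorem 1.6.* In each block, define $y_{uvj}=\sum_h\mathbf 1[u\in T_{vh}]H_{hj}$. Concatenate these vectors, and the signs $\xi$, over the blocks. Claim 6.1 and the orthogonality of the rows of $H$ give
$$\mathbb E\langle\xi,y\rangle\ge0.08\,Bqk\,b^{3/2},\qquad\|y\|_2^2\le Bqk\,b^2 .$$

Condition on the coins of the sketching and query algorithms, which are independent of $\xi$. Then $y$ ranges over at most $2^{s'}$ fixed vectors. The standard maximal inequality for sums of independent signs yields
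$$\mathbb E\langle\xi,y\rangle\le\sqrt{2s'\ln2\cdot Bqk\,b^2}.$$
Comparing the two bounds gives $s'=\Omega(Bqkb)=\Omega(nk/\epsilon^2)$.

For directed hypergraphs, use $\lfloor n/2\rfloor$ vertices as roots and form $\lfloor n/(2r)\rfloor$ disjoint groups from the remaining vertices. Each group contains the non-root vertices of one block. For every root $z$ and every group, create an independent block, in which $e_{uj}$ becomes a hyperarc with tail $\{z\}$ and head $e_{uj}\setminus\{z\}$.

To simulate a query $S$ in this block, take the directed cut whose source side consists of $z$ and all non-roots outside $S$. It cuts exactly the hyperarcs of this block whose heads meet $S$. The preceding argument now applies with $B=\Omega(n^2/r)$. ∎

## 7 Directed Hypergraphs

We prove Theorem 1.5. A count over ordered pairs takes the place of Theorem 1.1.

**Construction.** Let $W_{uv}$ be the total weight of the hyperarcs with $u\in t(e)$ and $v\in h(e)$. For each hyperarc and $k\in\mathbb Z$, put
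$$F_k(e)=\{(u,v)\in t(e)\times h(e):W_{uv}\le2^k\}.$$
Let $e_k$ be the sub-hyperarc formed by the endpoints of these pairs. It has size $|e_k|\le2|F_k(e)|$, is empty for small $k$, and equals $e$ for large $k$.

Let $k_0$ be the least integer with $Kw_e2^{-k_0}<1$. Include $e_{k_0}$ with weight $w_e$. For each $k\ge k_0$ with $e_{k+1}\ne e_k$, independently with probability $Kw_e2^{-k}$, include $e_{k+1}$ and $e_k$ with weights $2^k/K$ and $-2^k/K$, respectively.

**Size.** As in Lemma 5.1, the expected size contributed by $e$ is at most
$$4Kw_e\sum_k2^{-k}|e_k|\le16Kw_e\sum_{(u,v)\in t(e)\times h(e)}\frac1{W_{uv}}.$$
Summing over $e$ gives at most $16Kn^2$.

**Correctness.** Fix $x$, and let $a_{e,k}$ be the unweighted energy of $e_k$. This is nondecreasing in $k$, and the estimator is unbiased by telescoping.

If $a_{e,k+1}>a_{e,k}$, then the pair $(u,v)$ attaining $a_{e,k+1}$ lies outside $F_k(e)$, so $W_{uv}>2^k$. Since $W_{uv}(x_u-x_v)_+^2\le Q(x)$, we get $a_{e,k+1}\le2^{-k}Q(x)$. Therefore
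$$\operatorname{Var}\widetilde Q(x)\le\frac1K\sum_{e,k}w_e2^k(a_{e,k+1}-a_{e,k})^2\le\frac{Q(x)}K\sum_{e,k}w_e(a_{e,k+1}-a_{e,k})=\frac{Q(x)^2}K .$$
The sketch and the data structure follow as in Section 5.4. ∎
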